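# A Bound on Peccei–Quinn Violation by Wormholes of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** I examine whether a Euclidean wormhole without symmetry can violate the Peccei–Quinn symmetry much more strongly than the spherical wormholes on which present estimates rest. For a complex scalar with any quartic coupling $\lambda\ge0$ and non-minimal coupling $\xi\ge0$, I prove that it cannot. Every real, asymptotically locally Euclidean wormhole with single-valued fields has an action greater than two thirds of the spherical action computed without the potential. This holds for any topology and any number of ends. All these saddles therefore meet the usual quality criterion $S\ge190$ once $\xi\ge4.1\times10^3$ in metric gravity (for $f\le10^{14}$ GeV), or $\xi\ge1.8\times10^4$ in Palatini gravity. The result concerns the classical action of each saddle, not the sum over saddles.

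## 1. SPHERICAL WORMHOLES AND THEIR LIMITATIONS

The Peccei–Quinn (PQ) mechanism [1] works only if gravity respects $U(1)_{\rm PQ}$ almost exactly. A symmetry-breaking operator of dimension $d$, strength $c$ and phase $\delta$ induces [2,3]

$$\bar\theta_{\rm eff}\sim c\,\sin\delta\,\frac{f^d}{M^{d-4}\Lambda^4_{\rm QCD}}, \tag{1}$$

where $f$ is the PQ scale and $M=2.4\times10^{18}$ GeV. In his review [2], Peccei listed three ways to keep $\bar\theta_{\rm eff}$ below $10^{-10}$: large $d$, tiny $c$, or $\sin\delta=0$. He left open whether the symmetry survives gravity. I am concerned here with the second possibility.

Wormholes make this possibility calculable. A wormhole of action $2S$ is expected to generate an axion potential of order $M^4e^{-S}$ [4,5], which is harmless if $S\gtrsim190$ [6,8]. The simplest example has the modulus of the PQ field frozen at $f$. A spherical wormhole of charge $n$ then has [4]

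$$S=\frac{n\,\tau_c}{f},\qquad \tau_c\equiv\frac{\pi\sqrt6}{4}M, \tag{2}$$

which is amply large. However, once the modulus can move, it climbs to the Planck scale in the throat and $S$ drops to about $n\ln(M/f)$ [5–7].

Hamaguchi, Kanazawa and Nagata [8] observed that a non-minimal coupling restores a large action. Write the PQ field as $\rho e^{i\sigma}/\sqrt2$ and take

$$\mathcal L=-\frac{M^2}{2}\Omega^2R+\frac12(\nabla\rho)^2+\frac12\rho^2(\nabla\sigma)^2+\frac\lambda4(\rho^2-f^2)^2 , \tag{3}$$

with $\Omega^2=1+\xi(\rho^2-f^2)/M^2$ and $\epsilon\equiv\xi f^2/M^2<1$. In the Einstein frame there is a canonical radial field $\varphi$, a decay constant $F(\varphi)=\rho/\Omega$ and a potential $V(\varphi)$. They obey

$$F'=\frac{1-x}{\sqrt{1+\alpha\xi x}},\qquad x\equiv\frac{\xi F^2}{M^2}<1,\qquad V=\frac{\lambda\,(F^2-f^2)^2}{4(1-\epsilon)^2}. \tag{4}$$

Primes denote $d/d\varphi$. Here $\alpha=6$ in metric gravity and $\alpha=0$ in Palatini gravity. The vacuum is at $\varphi_\infty$, where $F=f$.

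At fixed PQ charge the phase is imaginary at the saddle point [5]. I call its imaginary part $\theta$. The action is

$$I\equiv2S=\int\Big[-\frac{M^2}{2}R+\frac12|\nabla\varphi|^2+\frac12F^2|\nabla\theta|^2+V\Big], \tag{5}$$

and it is varied at fixed conserved current. This gives

$$M^2R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi-F^2\partial_\mu\theta\,\partial_\nu\theta+Vg_{\mu\nu}, \tag{6}$$

$$\Delta\varphi=V'-FF'|\nabla\theta|^2, \tag{7}$$

$$\nabla\cdot(F^2\nabla\theta)=0. \tag{8}$$

Using the trace of Eq. (6), one finds

$$I=\int\big(F^2|\nabla\theta|^2-V\big). \tag{9}$$

With $O(4)$ symmetry and $V=0$, the fields follow a timelike geodesic of the metric $d\varphi^2-F^2d\theta^2$. Let the geodesic reach its top, $F=F_0$, at $\theta=0$. With dots denoting $d/d\theta$, it satisfies

$$\ddot\varphi=-FF'+2\frac{F'}{F}\dot\varphi^2,\qquad \dot\varphi^2=F^2\Big(1-\frac{F^2}{F_0^2}\Big). \tag{10}$$

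Its proper time is $dt=F^2d\theta/F_0$. It returns to $F=f$ at $\theta=\pm\theta_0$ and $t=\pm\tau$. Putting $F=F_0\sin\psi$ and $f=F_0\sin\psi_f$, one has

$$\theta_0=\int_{\psi_f}^{\pi/2}\frac{d\psi}{F'\sin\psi},\qquad \tau=F_0\int_{\psi_f}^{\pi/2}\frac{\sin\psi\,d\psi}{F'} . \tag{11}$$

Eliminating $F_0$ defines a function $\theta_0=\Theta(\tau)$. The Einstein equations fix $\tau=\tau_c$, and the action is

$$S_0=n\,\Theta(\tau_c). \tag{12}$$

This is the formula of Cheong, Park and Shin [10]. For large $\xi$ and small $\epsilon$ it gives $S_0\simeq4.30\,n\sqrt\xi$ in metric gravity and $S_0\simeq1.92\,n\sqrt\xi$ in Palatini gravity. Numerical spherical solutions that include $V$ reach $S=190$ at $\xi\simeq2\times10^3$ [8] and $\xi\simeq9.4\times10^3$ [9], respectively.

These calculations leave a gap. A single saddle of small action is enough to spoil the PQ mechanism. To protect it one needs a lower bound on all saddles, and there are two reasons to worry.

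(i) Non-spherical wormholes exist. The spatial slices of the five-dimensional "wormrings" of Nozawa, Miyamoto and Torii [11] solve Eqs. (6)–(8) with constant $F$ and $V=0$. They are twice-punctured copies of $S^2\times S^2$.

(ii) The potential enters Eq. (9) with a minus sign. For some potentials even spherical wormholes can have negative action [12].

The closest earlier results that do not assume symmetry are Yazadjiev's uniqueness theorem [13] and its extension in Ref. [11]. The latter implies $f\theta_0\ge\tau_c$ for two ends, constant $F$ and $V=0$. The same length $\tau_c$ underlies the imaginary distance bound [14]. These results omit the radial field and its potential, which are precisely what makes the quality problem severe.

## 2. BOUNDS ON THE WORMHOLE ACTION

By a wormhole I mean a smooth solution of Eqs. (6)–(8) on a complete, connected Riemannian four-manifold $X$, with the following properties.

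(i) Outside a compact set, $X$ consists of finitely many ends, at least two. Each is the exterior of a ball in $\mathbb R^4/\Gamma_i$, where $\Gamma_i$ is finite, possibly trivial, and acts freely on $S^3$. On each end $g_{\mu\nu}-\delta_{\mu\nu}=O(r^{-2-\eta})$ for some $\eta>0$, with derivatives falling correspondingly faster. The flat-subtracted Gibbons–Hawking term then vanishes.

(ii) The fields $\varphi$ and $\theta$ are real and single valued. On the $i$th end, $\varphi-\varphi_\infty$ and $\theta-\theta_i$ are $O(r^{-2})$ and their gradients are $O(r^{-3})$, where the $\theta_i$ are constants.

(iii) The outward charges $n_i=\oint F^2\partial_r\theta$ are integers.

I denote by $n$ the greatest common divisor of the $n_i$. For two ends this is just the charge of the wormhole.

The general argument uses only two properties of the model. First, $F$ is concave, has $F'>0$, and is defined for arbitrarily large $\varphi$. Second, $V\ge0$ vanishes at $F=f$, and

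$$V'\le0\ \ \text{for }F\le f,\qquad \frac{V}{(F^2-f^2)^2}\ \text{ is nondecreasing for }F>f. \tag{13}$$

Eq. (4) has both properties for all $\lambda\ge0$ and $\xi\ge0$.

The main result is that **every wormhole obeys**

$$S\ \ge\ \frac34\,n\,\Theta(\sqrt3M)\ \ge\ \frac{3}{\sqrt2\,\pi}\,S_0\ >\ \frac23\,S_0 . \tag{14}$$

For the model (3) I also obtain three explicit bounds:

$$S\ge\frac{3\pi\sqrt6}{16}\,n\sqrt\xi\qquad(\alpha=0\text{ or }6), \tag{15}$$

$$S>3\,n\sqrt\xi\qquad(\alpha=6,\ \ \xi\ge10^3,\ \ \epsilon\le10^{-4}), \tag{16}$$

$$S\ge\frac34\,n\,{\rm arcsinh}\frac{\tau_c}{f}=\frac34S_0\qquad(\xi=0). \tag{17}$$

The proof has three ingredients. The scalar equations confine the fields below a geodesic. The presence of a second end forces this geodesic to be long. Finally, a virial identity shows that the potential removes at most a quarter of the action.

### 2.1 The Range of the Fields

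On the set where $\varphi<\varphi_\infty$, Eqs. (7) and (13) give $\Delta\varphi\le0$. Since $\varphi\to\varphi_\infty$ on the boundary of this set and at infinity, the minimum principle shows that the set is empty. Thus, everywhere on $X$,

$$F\ge f,\qquad V'\ge0 . \tag{18}$$

Shift $\theta$ so that the largest and smallest of the $\theta_i$ are $\pm\theta_0$. By Eq. (8) and the strong maximum principle [17], either $\theta$ is constant or $|\theta|<\theta_0$ everywhere. Section 2.2 excludes constant $\theta$ without using what follows, so I take $\theta_0>0$.

I next need some facts about the geodesics (10). The geodesic with top $F_0$ passes through a given value $F\le F_0$ at

$$|\theta|=\int_{\arcsin(F/F_0)}^{\pi/2}\frac{d\psi}{F'\sin\psi}, \tag{19}$$

where $F'$ is evaluated at the field value whose decay constant is $F_0\sin\psi$. This expression decreases with $F$. It increases strictly with $F_0$, because the range of integration grows and $1/F'$ does not decrease. It is at least $\int d\varphi/F$ along the arc, and by concavity this diverges as the top moves to infinity.

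Hence every point $(\varphi,\theta)$ with $\varphi\ge\varphi_\infty$ lies on exactly one such geodesic, whose top $N(\varphi,\theta)$ is a continuous function. In particular, exactly one geodesic $\bar\varphi(\theta)$ joins the points $(\varphi_\infty,\pm\theta_0)$. From now on $F_0$ and $\tau$ refer to this geodesic, and $\bar F(\theta)\equiv F(\bar\varphi(\theta))$.

Two properties of $\bar\varphi$ are needed. First, Eq. (11) gives

$$F_0\theta_0-\tau=\int\sqrt{F_0^2-F^2}\,\frac{d\varphi}{F},$$

where the integral runs from $\varphi_\infty$ to the top. The derivative of the right side with respect to $F_0$ is $\theta_0$, so $d\tau=F_0\,d\theta_0$. Because $F_0$ grows with $\theta_0$, the function $\Theta$ is increasing and concave, with $\Theta(0)=0$.

Second, let $y=(F_0^2-\bar F^2)^{1/2}$. For $t>0$, Eq. (10) gives $dy/dt=F'$, which does not decrease as one descends from the top. So $y(t)$ is convex, with $y(0)=0$ and $y(\tau)<F_0$. Therefore $y\le F_0|t|/\tau$, that is,

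$$\bar F^2\ge F_0^2\Big(1-\frac{t^2}{\tau^2}\Big). \tag{20}$$

I now show that the wormhole lies below this geodesic:

$$F\le\bar F(\theta)\quad\text{on }X. \tag{21}$$

At every end, $N$ tends to a limit no larger than $F_0$. If Eq. (21) failed, $N$ would attain a maximum $N_1>F_0$ at some point of $X$. Let $\varphi_1(\theta)$ be the geodesic with top $N_1$. Then $u=\varphi-\varphi_1(\theta)$ is nonpositive on $X$ and vanishes at that point. Eqs. (7), (8) and (10) give

$$\Delta u-2\dot\varphi_1\frac{F'}{F}\nabla\theta\cdot\nabla u=V'+\big[G(\varphi)-G(\varphi_1)\big]|\nabla\theta|^2 , \tag{22}$$

where $G=-FF'+2\dot\varphi_1^2F'/F$ and $\dot\varphi_1$ is held fixed in the bracket.

The bracket is a locally bounded multiple of $u$, and $V'\ge0$. The strong maximum principle, which needs no sign condition on the coefficient of $u$ when the maximum is zero, gives $u\equiv0$. But $u$ has a strictly negative limit at each end. This contradiction proves Eq. (21).

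### 2.2 The Cost of a Second End

Two ends can be joined only if the Ricci curvature is sufficiently negative. To make this quantitative I borrow the Bochner argument of Li and Wang [15], in the following form.

*Let $Q\ge0$ be integrable on $X$, and let $W$ be a smooth vector field. Suppose that, for every unit vector $e$,*

$$Q\ge F^2(e\cdot\nabla\theta)^2-(e\cdot\nabla\varphi)^2,\qquad -\nabla\cdot W-|W|^2\ge\kappa\,Q, \tag{23}$$

*where $\kappa$ is a constant. Then*

$$\kappa\le\frac{2}{3M^2}. \tag{24}$$

To prove this, I use a harmonic function $b$ that tends to 1 at one end and to 0 at the others [16]. It is the limit of the solutions of the corresponding Dirichlet problems on large compact domains. The function $r_0/r$, which is superharmonic at large $r$, serves as a barrier on each end. Interior elliptic estimates give $|\nabla b|=O(1/r)$.

Put $q=|\nabla b|$, and let $e=\nabla b/q$ where $q>0$. The Hessian $H$ of $b$ is a traceless symmetric $4\times4$ matrix, so $|H|^2\ge\frac43|He|^2=\frac43|\nabla q|^2$. Bochner's identity, $\frac12\Delta q^2=|H|^2+q^2R_{\mu\nu}e^\mu e^\nu$, then gives

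$$q\,\Delta q\ge\tfrac13|\nabla q|^2+q^2R_{\mu\nu}e^\mu e^\nu .$$

In terms of $w=q^{2/3}$ the gradient term cancels. Using Eq. (6), $V\ge0$ and the first of Eqs. (23), one obtains

$$\Delta w\ge\frac23\,w\,R_{\mu\nu}e^\mu e^\nu\ge-\frac{2}{3M^2}\,Q\,w\qquad(w>0). \tag{25}$$

For $s>0$, the function $w_s=\max(w-s,0)$ is Lipschitz and has compact support inside $\{w>0\}$. Multiplying Eq. (25) by $w_s$ and integrating gives

$$\int|\nabla w_s|^2\le\frac{2}{3M^2}\int Q\,w\,w_s . \tag{26}$$

On the other hand, expanding $\int|\nabla w_s-w_sW|^2\ge0$ and integrating by parts gives

$$\int|\nabla w_s|^2\ge\kappa\int Q\,w_s^2 . \tag{27}$$

The integral $\int Qw^2$ is finite. It cannot vanish, since Eq. (26) would then force every $w_s$ to be zero and $b$ to be constant. Letting $s\to0$ in Eqs. (26) and (27) proves Eq. (24).

If $\theta$ were constant, one could take $Q=0$, and Eq. (26) would again make $b$ constant. Hence $\theta_0>0$, as was assumed above.

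### 2.3 The Excursion of the Axion

It remains to choose $Q$ and $W$. Suppose $F\le B(\theta)$ on $X$, and let $v(\theta)$ be positive for $|\theta|<\theta_0$. Take

$$Q=F^2|\nabla\theta|^2,\qquad W=\frac{\dot v}{vB^2}\,F^2\nabla\theta . \tag{28}$$

By Eq. (8), $\nabla\cdot W=Q\,\frac{d}{d\theta}(\dot v/vB^2)$. Also $|W|^2\le Q\,\dot v^2/v^2B^2$. Therefore

$$-\nabla\cdot W-|W|^2\ \ge\ -\frac Qv\,\frac{d}{d\theta}\Big(\frac{\dot v}{B^2}\Big). \tag{29}$$

I make three applications of Eq. (24).

(i) In general, Eq. (21) allows $B=\bar F$. Take $v=1-t^2/\tau^2$, where $t=t(\theta)$ is the proper time along $\bar\varphi$. Since $\dot t=\bar F^2/F_0$, Eq. (20) gives

$$-\frac1v\frac{d}{d\theta}\Big(\frac{\dot v}{\bar F^2}\Big)=\frac{2\bar F^2}{\tau^2F_0^2\,v}\ge\frac{2}{\tau^2}.$$

So $\kappa=2/\tau^2$ is allowed, and

$$\tau\ge\sqrt3\,M,\qquad \theta_0\ge\Theta(\sqrt3M). \tag{30}$$

(ii) For $\xi>0$ one may take $B=M/\sqrt\xi$ and $v=\cos(\pi\theta/2\theta_0)$. Then $\kappa=\pi^2\xi/4M^2\theta_0^2$, and

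$$\theta_0\ge\frac{\pi\sqrt6}{4}\sqrt\xi . \tag{31}$$

By Eq. (12), this is asymptotically attained in Palatini gravity at large $\xi$.

(iii) For $\xi=0$, where $F=\varphi=\rho$, a different choice gives the optimal result. Put $T=\rho\sinh\theta$ and $Y=\rho\cosh\theta$. Then $d\varphi^2-F^2d\theta^2=dY^2-dT^2$, so $Q=|\nabla T|^2$ is admissible. Eqs. (7) and (8) give

$$\Delta T=\mu T,\qquad \mu=V'/\rho\ge0 .$$

The strong maximum principle then yields $|T|<T_0\equiv f\sinh\theta_0$. With $k=\pi/2T_0$ and $W=\nabla\ln\cos kT$, one finds

$$-\nabla\cdot W-|W|^2=k^2|\nabla T|^2+\mu\,kT\tan kT\ \ge\ k^2Q .$$

Thus $k^2\le2/3M^2$, or

$$f\sinh\theta_0\ge\tau_c . \tag{32}$$

Here the geodesics are lines of constant $Y$, so $\Theta(\tau)={\rm arcsinh}(\tau/f)$. Eq. (32) holds for every $\lambda\ge0$, and the spherical wormhole with $\lambda=0$ saturates it.

### 2.4 The Effect of the Potential

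The first term of Eq. (9) is fixed by the data at infinity. Using Eq. (8) and $\sum_in_i=0$,

$$\int F^2|\nabla\theta|^2=\sum_in_i\theta_i=\int_{-\theta_0}^{\theta_0}ds\sum_{\theta_i>s}n_i . \tag{33}$$

For almost every $s$, the level set $\theta=s$ is smooth, compact and nonempty. By Gauss' law, the last sum equals the integral of $F^2|\nabla\theta|$ over this level set. It is therefore a positive multiple of $n$, and

$$\int F^2|\nabla\theta|^2\ge2n\theta_0 . \tag{34}$$

To control the second term of Eq. (9), define

$$h(\varphi)=\frac{F^2-f^2}{FF'} .$$

For $F\ge f$, Eq. (13) gives $hV'\ge4V$. The concavity of $F$ gives

$$h'=1+\frac{f^2}{F^2}-\frac{(F^2-f^2)F''}{FF'^2}\ge1 .$$

Multiply Eq. (7) by $h$ and integrate. The surface term vanishes because $h\nabla\varphi=O(r^{-5})$. The result is

$$4\int V\le\int hV'=\int\big[(F^2-f^2)|\nabla\theta|^2-h'|\nabla\varphi|^2\big]\le\int F^2|\nabla\theta|^2 . \tag{35}$$

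Combining Eqs. (9), (34) and (35),

$$S\ge\frac34\,n\,\theta_0 . \tag{36}$$

Eqs. (31) and (32) now give Eqs. (15) and (17), while Eq. (30) gives the first inequality in Eq. (14). The second inequality follows from the concavity of $\Theta$. Since $\sqrt3M/\tau_c=2\sqrt2/\pi<1$,

$$\Theta(\sqrt3M)\ge\frac{2\sqrt2}{\pi}\,\Theta(\tau_c).$$

The resulting constant is $3/(\sqrt2\,\pi)=0.675\ldots>2/3$.

### 2.5 Large Non-Minimal Coupling

Only Eq. (16) remains. Set $\alpha=6$, $x_0=\xi F_0^2/M^2$ and $z=(1-x_0)^{-1/2}$. In Eq. (11) one has $x=x_0\sin^2\psi$, and

$$\int_0^{\pi/2}\frac{d\psi}{1-x}=\frac{\pi z}{2}.$$

In the integral for $\tau$, use $\sqrt{1+a^2}\le a+1/(2a)$ with $a=\sqrt{6\xi x}$, and extend the range down to $\psi=0$. This gives

$$\tau\le\frac{\pi\sqrt6}{2}M\Big[z-1+\frac{z}{12\xi}\Big]. \tag{37}$$

Eq. (30) therefore requires $z(1+1/12\xi)\ge1+\sqrt2/\pi>1.45015$. For $\xi\ge10^3$ it follows that $z>1.45$, so $\sqrt{z^2-1}>1.05$.

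In the integral for $\theta_0$, use $\sqrt{1+a^2}\ge a$. On the omitted range $\psi<\psi_f$ one has $x\le\epsilon$, and $\psi_f\le\frac\pi2\sqrt{\epsilon/x_0}$. Hence

$$\theta_0\ge\frac{\pi\sqrt6}{2}\sqrt\xi\,\Big[\sqrt{z^2-1}-\frac{\sqrt\epsilon}{1-\epsilon}\Big]. \tag{38}$$

For $\epsilon\le10^{-4}$ this exceeds $4\sqrt\xi$, and Eq. (36) gives Eq. (16).

The consequences for axion quality are immediate. By Eq. (15), every wormhole has $S\ge190$ if

$$\xi\ge1.8\times10^4 , \tag{39}$$

in either formulation and for any $f$ with $\epsilon<1$. Below this value of $\xi$, the condition $\epsilon\le10^{-4}$ holds whenever $f\le10^{14}$ GeV. In metric gravity, Eq. (16) then lowers the requirement to

$$\xi\ge4.1\times10^3 . \tag{40}$$

This range of $f$ includes the whole invisible axion window discussed in Ref. [2]. Neither threshold depends on $\lambda$.

## 3. CONCLUDING REMARKS

The smallness of wormhole effects in the model (3) is not an artifact of the spherical ansatz. Changing the shape or topology, adding ends, and turning on the potential can together lower the action by less than a third. The thresholds (39) and (40), which apply to all the saddles of Section 2, are only about twice the values found numerically for the spherical ones [8,9].

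I have not determined the best constant in Eq. (14). It lies between $0.675$ and $1$, since the spherical solution with $\lambda=0$ belongs to the class considered and has $S=S_0$. Most of the possible slack comes from the factor $3/4$ in Eq. (36). For small $\xi$ the bound offers no protection, in agreement with the spherical calculations [6,7].

The scope of the result should also be kept in mind. It concerns real saddles of the two-derivative action (5). It does not cover complex metrics, or a multivalued $\theta$, which can occur only if $H^1(X;\mathbb R)\ne0$. Translating $S$ into Eq. (1) relies on the usual semiclassical estimate, and I have bounded neither the fluctuation determinants nor the sum over topologies. Within these limits, Peccei's second loophole is realized in a four-dimensional field theory, by every saddle at once.
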